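\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\begin{document}

\title{The smallest spectral radii of $k$-uniform supertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$ be fixed. For the adjacency tensor and for the signless Laplacian tensor, we determine, in order, the $m^2/32-O(m)$ $k$-uniform supertrees with $m$ edges that have the smallest spectral radii. For the adjacency tensor the first ten were known. We also introduce a reflection operation on hypergraphs. It shows that the two smallest and the two largest supertrees are the same for a wide class of spectral radii, including the incidence $Q$-spectral radius and the $p$-spectral radius for every $p>k-1$. For large $m$ we also find the supertree with the third smallest incidence $Q$-spectral radius.
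\end{abstract}

\maketitle

\section{Introduction}

Ordering trees by spectral radius is a classical problem, and tensor eigenvalues allow it to be posed for supertrees, that is, connected acyclic hypergraphs. Li, Shao and Qi \cite{LSQ} considered the adjacency tensor $\mathcal A$, the signless Laplacian tensor $\mathcal Q$ and the incidence $Q$-tensor $\mathcal Q^*$. For each of them they found the two $k$-uniform supertrees with the largest spectral radii, the first being the hyperstar. They also proved that the loose path is the smallest among the $k$th powers of ordinary trees.

For $\mathcal A$, the list of largest supertrees was extended to ten in \cite{YSS,YSZ}, and the two smallest were found in \cite{SKLS,ZLG}. Lu and Man \cite{LM} classified the connected hypergraphs with $\rho(\mathcal A)\le4^{1/k}$, the value for a loose cycle, and obtained structural results for a wider range in \cite{LM2}. Using the classification, Li and Chang \cite{LC} ordered the ten smallest supertrees with $m\ge20$ edges.

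The tensors $\alpha\mathcal D+(1-\alpha)\mathcal A$, where $\mathcal D$ is the degree tensor, include $\mathcal Q/2$. For them, grafting operations and the second largest supertree were studied in \cite{WSW}. Shan, Wang and Wang proved that the loose path is the smallest connected hypergraph of given size (see \cite[Section 3]{CLS}). In 2026, Cha, Liu and Shan \cite{CLS} classified the hypergraphs whose spectral radius is at most that of a loose cycle. For $\mathcal Q^*$ we know of no solution of the minimum problem over all supertrees.

This paper goes further in two directions. The first concerns the class of spectral radii. Throughout, $k\ge3$ and all hypergraphs are $k$-uniform. An \emph{edge form} is a symmetric homogeneous polynomial $\Phi(x_1,\dots,x_k)$ of degree $k$ with nonnegative coefficients, in which $x_1\cdots x_k$ has a positive coefficient. Put
\[
\Phi_G(x)=\sum_{e\in E(G)}\Phi(x_v:v\in e),\qquad
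\rho_{\Phi,p}(G)=\max\{\Phi_G(x):x\ge0,\ \|x\|_p=1\}.
\]
For $p=k$, the forms $k\prod x_i$, $\sum x_i^k+k\prod x_i$ and $(\sum x_i)^k$ give the spectral radii of $\mathcal A$, $\mathcal Q$ and $\mathcal Q^*$ \cite{LSQ}. For general $p$, the first form gives the $p$-spectral radius \cite{KLM,N}, up to normalization.

Let $P_m$ and $S_m$ be the loose path and the hyperstar with $m$ edges. Let $S^k(q,r)$ be an edge with $q$ and $r$ pendent edges attached at two of its vertices. Let $F_{q,r,s}$ be an edge with pendent paths of lengths $q,r,s$ attached at three of its vertices.

\begin{theorem}\label{t1}
Let $\Phi$ be an edge form, $p>k-1$, $\rho=\rho_{\Phi,p}$ and $m\ge4$. Every supertree $T\not\cong P_m,S_m$ with $m$ edges satisfies
\[
\rho(P_m)<\rho(F_{1,1,m-3})\le\rho(T)\le\rho(S^k(1,m-2))<\rho(S_m),
\]
with equality only between isomorphic supertrees. Moreover, $\rho(P_m)<\rho(G)$ for every connected hypergraph $G\not\cong P_m$ with $m$ edges.
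\end{theorem}

The second direction, which is the main one, concerns the length of the ordering. We use the following rooted supertrees, called \emph{heads}.
\begin{itemize}
\item $Y_j$ ($j\ge0$) is an edge containing the root, with pendent paths of lengths $1$ and $j$ attached at two of its other vertices.
\item $Z$ is defined in the same way, with lengths $2$ and $2$.
\item $D$ is $S_3$, rooted at a vertex of degree one.
\end{itemize}
Let $T(H,H')$ be the supertree with $m$ edges obtained by joining the roots of $H$ and $H'$ by a loose path. Thus $T(Y_0,Y_0)=P_m$ and $T(Y_0,Y_1)=F_{1,1,m-3}$. Put
\[
(H_0,H_1,H_2,\dots)=
\begin{cases}
(Y_0,Y_1,D,Y_2,Y_3,Y_4,Z,Y_5,Y_6,Y_7,\dots)&\text{for }\mathcal A,\\
(Y_0,Y_1,Y_2,Y_3,\dots)&\text{for }\mathcal Q,
\end{cases}
\]
and $T_{i,j}=T(H_i,H_j)$.

\begin{theorem}\label{t2}
There is an integer $C=C(k)$ with the following property. Let $m\ge4C+12$ and $J=\lfloor m/4\rfloor-C$, and let $\rho$ be the spectral radius of $\mathcal A$ or of $\mathcal Q$. Then the $\binom{J+2}2$ supertrees $T_{i,j}$ with $0\le i\le j\le J$ have smaller $\rho$ than all other supertrees with $m$ edges. Among them,
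\[
\rho(T_{i,j})<\rho(T_{i',j'})\qquad\text{if $j<j'$, or if $j=j'$ and $i<i'$,}
\]
where for $\mathcal A$ we assume $j'\ge4$.
\end{theorem}

For $\mathcal A$, the ten supertrees with $j\le3$ are those ordered in \cite{LC}. All later ones lie above the loose cycle. The range of $J$ is best possible up to the value of $C$ (Proposition \ref{sharp}). For $\mathcal Q^*$ we do not obtain an ordering of this length, but we go one place beyond Theorem \ref{t1}.

\begin{theorem}\label{t3}
For $m\ge m_0(k)$, the three supertrees with $m$ edges and smallest incidence $Q$-spectral radius are, in strictly increasing order, $P_m$, $F_{1,1,m-3}$ and $T(Y_1,Y_1)$.
\end{theorem}

Theorem \ref{t1} is proved by polarization, a standard rearrangement in analysis (see \cite{BH}). The resulting operation covers the grafting operations we need, which were treated for particular spectral radii in \cite{LSQ,SKLS,LC,WSW,KLLW}. The other two theorems use versions of the weighted incidence matrices of Lu and Man \cite{LM}. For ordinary graphs, long orderings by small spectral radius were given by Zhang and Chen \cite{ZC} and by Belardo, Li Marzi and Simi\'c \cite{BLS}. They do not apply here, since only three of the $T_{i,j}$ can be powers of trees.

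Section 2 collects basic facts. Section 3 introduces the reflection operation and proves Theorem \ref{t1}. Section 4 classifies the rooted supertrees that can occur in a supertree of small spectral radius. Theorems \ref{t2} and \ref{t3} are proved in Sections 5 and 6.

\section{Preliminaries}

We write $d_v$ for the degree of $v$, and call $v$ \emph{non-pendent} if $d_v\ge2$. A hypergraph is a supertree exactly when its vertex--edge incidence graph is a tree. To \emph{attach} a rooted hypergraph at $v$ is to identify its root with $v$. Paths are loose paths, and a rooted path is rooted at an end. The supertree $E_{q,r,s}$ consists of three paths of lengths $q,r,s$ attached at one vertex.

The three tensors act on vectors by
\begin{gather*}
(\mathcal Ax)_v=\sum_{e\ni v}\prod_{u\in e\setminus\{v\}}x_u,\qquad
(\mathcal Qx)_v=d_vx_v^{k-1}+(\mathcal Ax)_v,\\
(\mathcal Q^*x)_v=\sum_{e\ni v}\Big(\sum_{u\in e}x_u\Big)^{k-1}.
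\end{gather*}
For a nonnegative tensor $\mathcal T$ of order $k$ and a positive vector $x$, the Collatz--Wielandt bounds \cite{YY} state that
\begin{equation}\label{cw}
\min_v\frac{(\mathcal Tx)_v}{x_v^{k-1}}\le\rho(\mathcal T)\le\max_v\frac{(\mathcal Tx)_v}{x_v^{k-1}}.
\end{equation}

In this section and the next, $\rho=\rho_{\Phi,p}$ with $p>k-1$. For the $p$-spectral radius the following lemma is due to Nikiforov \cite{N}.

\begin{lemma}\label{pos}
If $G$ is connected, then every vector $x$ attaining $\rho(G)$ is positive and satisfies $\partial_v\Phi_G(x)=k\rho(G)x_v^{p-1}$ for all $v$. In particular, every proper subhypergraph of $G$ has smaller $\rho$.
\end{lemma}
\begin{proof}
If $x$ is not positive, some edge has both zero and positive coordinates. Raise its zero coordinates to a small $\delta>0$. Then $\Phi_G$ grows by at least a positive constant times $\delta^{k-1}$, while $\|x\|_p^k$ grows by $O(\delta^p)$. This contradicts the maximality of $\Phi_G(x)/\|x\|_p^k$. The equations follow from Lagrange's method and homogeneity.
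\end{proof}

\section{The reflection operation and the extremal supertrees}

Let $P=(v_0,e_1,v_1,\dots,e_L,v_L)$ be a path with $L\ge1$. Let $\pi$ be an involutive automorphism of $P$ with $\pi v_i=v_{L-i}$ which, if $L$ is odd, fixes the other $k-2$ vertices of the middle edge. The edges $e_i$ with $i\le L/2$ are the \emph{left edges}. Let $V^-$ consist of $v_0$ and the vertices of left edges not fixed by $\pi$. Put $V^+=\pi V^-$.

\begin{definition}
Let $G_1$ be a set of further edges such that $P\cup G_1$ is connected, no edge of $G_1$ meets $V^+$, and some edge of $G_1$ meets $V^-$. Let $G_2$ be a disjoint connected rooted hypergraph with at least one edge, and let $w\in V^-$. Form $G$ and $G'$ from $P\cup G_1$ by attaching $G_2$ at $\pi w$ and at $w$, respectively. We call $G'$ a \emph{reflection} of $G$.
\end{definition}

\begin{theorem}\label{refl}
If $G'$ is a reflection of $G$, then $\rho(G')>\rho(G)$.
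\end{theorem}
\begin{proof}
Let $x>0$ attain $\rho(G)$. For $v\in V^-$ put
\[
y_v=\max(x_v,x_{\pi v}),\qquad y_{\pi v}=\min(x_v,x_{\pi v}),
\]
and let $y=x$ elsewhere. Then $\|y\|_p=1$.

Let $M$ be a monomial, let $\xi,\xi'$ be positive vectors, and let $\vee,\wedge$ denote the coordinatewise maximum and minimum. Then $M(\xi\vee\xi')M(\xi\wedge\xi')=M(\xi)M(\xi')$, and $M(\xi\vee\xi')$ is the largest of the four numbers. Hence
\[
M(\xi\vee\xi')+M(\xi\wedge\xi')\ge M(\xi)+M(\xi').
\]
So a left edge and its image under $\pi$ together contribute at least as much to $\Phi_{G'}(y)$ as to $\Phi_G(x)$. The values on a middle edge are only permuted. No value on $G_1$ or $G_2$ decreases. Thus $\rho(G')\ge\Phi_{G'}(y)\ge\rho(G)$.

Suppose that equality holds, so that $y$ attains $\rho(G')$. Put $U=\{v\in V^-:y_v=x_{\pi v}\}$. The contribution of $G_2$ is unchanged, so $w\in U$. For $v\in U$, Lemma \ref{pos} gives
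\[
\partial_v\Phi_{G'}(y)=\partial_{\pi v}\Phi_G(x).
\]
Each edge of $G$ through $\pi v$ belongs to $P$ or $G_2$, and corresponds to an edge of $G'$ through $v$. A middle edge or an edge of $G_2$ contributes equally to the two sides. A left edge contributes at least as much as its image, because $y\ge x\circ\pi$ on it. It contributes strictly more unless $y=x\circ\pi$ on it. An edge of $G_1$ through $v$ would add a positive term to the left side.

Therefore $v$ lies in no edge of $G_1$, and every vertex of $V^-$ sharing a left edge with $v$ is in $U$. It follows that $U=V^-$ and that $G_1$ misses $V^-$, a contradiction.
\end{proof}

For a rooted hypergraph $R$ and $n\ge0$, the \emph{prolongation} $R^{+n}$ is obtained by attaching a path of length $n$ at the root and moving the root to the far end of this path.

\begin{lemma}\label{shift}
Let $R,R'$ be connected rooted hypergraphs, each with at least one edge. Let $G(q,n)$ be an edge with $R'$, a path of length $q\ge0$, and $R^{+n}$ attached at three of its vertices. If $n\ge q+1$, then $\rho(G(q,n))<\rho(G(q+1,n-1))$.
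\end{lemma}
\begin{proof}
Let $P$ consist of the path of length $q$, the central edge, and the nearest $q+1$ edges of $R^{+n}$. Apply Theorem \ref{refl} with $G_1=R'$, $G_2=R^{+(n-q-1)}$ and $w=v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In each use of Theorem \ref{refl}, $G_1$ consists of all edges outside $P$ and $G_2$.

\emph{The lower bounds.} Suppose that $T$ has $\ell\ge3$ pendent edges. Delete the vertices of degree one from its incidence tree. The remaining tree has $\ell$ leaves, so it has a node $z$ of degree at least three at which two branches are paths. These correspond to two pendent paths of $T$.

Let $G_2$ be the first of these paths, and let $w=v_0$ be its root. If $z$ is a vertex, let $P$ be the second path. If $z$ is an edge, let $P$ be $z$ followed by the second path. In both cases $T$ is a reflection of a supertree with $\ell-1$ pendent edges. Repeating this step leads to $P_m$ through a supertree with three pendent edges, and $\rho$ decreases strictly at each step.

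A supertree with three pendent edges is $E_{q,r,s}$ or $F_{q,r,s}$ with $1\le q\le r\le s$. In the first case $s\ge2$, and $E_{q,r,s}$ is a reflection of $F_{q,r,s-1}$, with $P$ the central edge. By Lemma \ref{shift}, $\rho(F_{q,r,s})$ decreases strictly when an edge is transferred from one of the paths to a path that is at least as long. Such transfers lead to $F_{1,1,m-3}$.

\emph{The upper bounds.} If $T\not\cong S_m$, some edge contains two non-pendent vertices $v_0,v_1$. Take this edge as $P$, and let $G_2$ be the part of $T$ hanging from it at $v_1$. The reflection is a supertree with one non-pendent vertex fewer. So we reach $S_m$ through some $S^k(q,r)$ with $q,r\ge1$, and $\rho$ increases strictly at each step. If $q,r\ge2$, then $S^k(1,m-2)$ is a reflection of $S^k(q,r)$: take for $P$ a path of length three, and for $G_2$ the remaining pendent edges at $v_2$.

\emph{Hypergraphs with cycles.} Let $G$ be connected but not a supertree, and fix a spanning tree of its incidence graph. For each incidence $v\in e$ outside this tree, replace $v$ in $e$ by a new copy of $v$. This gives a supertree $T$ with $m$ edges. Let $x>0$ attain $\rho(T)$. Define $y$ on $V(G)$ by letting $y_v^p$ be the sum of $x_u^p$ over $v$ and its copies. Then $\|y\|_p=1$ and $\Phi_G(y)>\Phi_T(x)\ge\rho(P_m)$.
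\end{proof}

\section{Rooted supertrees}

In this section and the next we treat $\mathcal A$ and $\mathcal Q$ together. Let $\tau=0$ for $\mathcal A$ and $\tau=1$ for $\mathcal Q$, and let $\rho$ be the spectral radius of $\mathcal T=\mathcal A+\tau\mathcal D$. For $\lambda>2\tau$ put
\[
t=\frac{\lambda-2\tau}{\lambda-\tau},\qquad a=\frac1{(\lambda-\tau)^{k-2}(\lambda-2\tau)^2}.
\]
A \emph{rooted supertree} has at least one edge. If $\tau=1$, we also require that its root has degree one and that all degrees are at most two.

\begin{definition}
The \emph{load} $\sigma(R)=\sigma_\lambda(R)$ of a rooted supertree is defined recursively. If the root lies in several edges, $\sigma(R)$ is the sum of the loads of the branches starting with these edges. If it lies in one edge, and $R_1,\dots,R_s$ ($s\ge0$) hang from the other vertices of that edge, then
\[
\sigma(R)=at\prod_{i=1}^s\frac1{t(1-\sigma(R_i))}.
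\]
Here $\sigma(R)=\infty$ if some $\sigma(R_i)\ge1$.
\end{definition}

Since $at^{1-s}=(\lambda-\tau)^{-(k-s-1)}(\lambda-2\tau)^{-(s+1)}$, the load is nonincreasing in $\lambda$. Where it is finite, it is smooth and strictly decreasing. The next lemma is a form of the labeling method of \cite{LM}; see also \cite[Section 2]{CLS}.

\begin{lemma}\label{crit}
Let $T$ be obtained by identifying the roots of $R$ and $R'$. Then $\rho(T)-\lambda$ has the same sign as $\sigma_\lambda(R)+\sigma_\lambda(R')-1$.
\end{lemma}
\begin{proof}
Root $T$ at the common vertex $r$. Let $\sigma_u$ be the load of the part below a vertex $u$, or $0$ if there is none. Thus $\sigma_r=\sigma(R)+\sigma(R')$. Let $\sigma_e$ be the load of the branch starting with the edge $e$.

Suppose first that $\sigma_r$ is finite. Put $x_r=1$ and work downwards. For an edge $e$ with top vertex $v$, set
\[
X_e=(\lambda-\tau d_v)\sigma_ex_v^k,\qquad
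x_u^k=\frac{X_e}{(\lambda-\tau d_u)(1-\sigma_u)}\quad(u\in e\setminus\{v\}).
\]
The recursion for $\sigma_e$ gives $\prod_{u\in e}x_u=X_e$. Hence $(\mathcal Tx)_u=\lambda x_u^{k-1}$ for $u\ne r$, and
\[
(\mathcal Tx)_r=\lambda+(\lambda-\tau d_r)(\sigma_r-1).
\]
If $\sigma_r=1$, then $\rho(T)=\lambda$ by \eqref{cw}. If $\sigma_r<1$, this remains true at some $\lambda'<\lambda$, and \eqref{cw} gives $\rho(T)\le\lambda'$. If $\sigma_r>1$, then $x^{\mathsf T}(\mathcal Tx)>\lambda\|x\|_k^k$, so $\rho(T)>\lambda$.

If $\sigma_r=\infty$, take a lowest vertex $u\ne r$ with $\sigma_u\ge1$. Carry out the construction from $u$ downwards and extend $x$ by zero. Then $x^{\mathsf T}(\mathcal Tx)\ge\lambda\|x\|_k^k$. As $x$ is not positive, Lemma \ref{pos} gives $\rho(T)>\lambda$.
\end{proof}

Put $f(s)=a/(1-s)$, with $f(s)=\infty$ for $s\ge1$. Then $\sigma(R^{+n})=f^n(\sigma(R))$. The path of length $n$ has load $b_n$, where $b_1=at$ and $b_{n+1}=f(b_n)$.

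Let $\lambda_0$ be the value of $\lambda$ at which $a=1/4$. For $\lambda\ge\lambda_0$, let $b\le c$ be the roots of $s(1-s)=a$, and put
\[
\theta=\frac bc,\qquad\kappa=\frac1{t(1-b_1)}>1.
\]
Thus $b+c=1$, $bc=a$, and $b_n$ increases strictly to $b$. Direct calculation gives
\begin{equation}\label{mob}
f(s)-s=\frac{(s-b)(s-c)}{1-s}\quad(s<1),\qquad
\frac{f(s)-b}{c-f(s)}=\theta\,\frac{s-b}{c-s}\quad(s<c).
\end{equation}
Every load is at least $b_1$. So, in the notation of the definition,
\begin{equation}\label{low}
\sigma(R)\ge\kappa^{s-1}f(\sigma(R_1))\quad(s\ge1),\qquad
\sigma(Y_j)=\kappa b_{j+1}\quad(j\ge1).
\end{equation}
The function $\kappa b-c$ is strictly decreasing in $\lambda$, is positive at $\lambda_0$, and tends to $-1$. Let $\lambda_*>\lambda_0$ be its zero. The next two lemmas contain the numerical facts that we need.

\begin{lemma}\label{numA}
Let $\tau=0$. At $\lambda_*$ we have
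\[
\sigma(Y_1)=b,\qquad b_1+b_2=c<3b_1,\qquad b_1+\kappa^3b_2=1<5b_1.
\]
On $[\lambda_0,\lambda_*]$ we have
\begin{gather*}
\sigma(Y_1)<\sigma(D)=\sigma(Y_2)=f(2a),\\
\sigma(Y_4)<\sigma(Z)<\sigma(Y_5),\qquad\sigma(Y_4)<f(\sigma(Z)).
\end{gather*}
\end{lemma}
\begin{proof}
Let $\psi=1.3247\ldots$ be the real root of $\psi^3=\psi+1$. It also satisfies $\psi^5=\psi^4+1$. For $a=\psi^{-5}=0.2451\ldots$ we get
\[
b=\psi^{-3},\qquad c=\psi^{-2},\qquad\kappa=\psi,\qquad b_2=\psi^{-4}.
\]
Hence this value of $a$ corresponds to $\lambda_*$, and the first assertions follow.

On $[\lambda_0,\lambda_*]$ we have $0.245\le a\le0.25$. Also $\sigma(Y_1)=a/(1-a)^2$ and $\sigma(D)=\sigma(Y_2)=a/(1-2a)$. Next, $1-b_n=\varphi_n/\varphi_{n-1}$, where $\varphi_0=1$ and
\begin{gather*}
\varphi_1=1-a,\qquad\varphi_2=1-2a,\qquad\varphi_3=1-3a+a^2,\\
\varphi_4=1-4a+3a^2,\qquad\varphi_5=1-5a+6a^2-a^3.
\end{gather*}
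This gives
\[
\sigma(Y_4)=\frac{a\varphi_3}{\varphi_1\varphi_4},\quad
\sigma(Z)=\frac{a\varphi_1^2}{\varphi_2^2},\quad
\sigma(Y_5)=\frac{a\varphi_4}{\varphi_1\varphi_5},\quad
f(\sigma(Z))=\frac{a\varphi_2^2}{\varphi_5}.
\]
The last three inequalities of the lemma therefore amount to the positivity of
\begin{align*}
\varphi_1^3\varphi_4-\varphi_2^2\varphi_3&=a^2\big((1-3a)^2-3a^3\big),\\
\varphi_2^2\varphi_4-\varphi_1^3\varphi_5&=a^2(1-a)\big(a^3-(1-2a)(1-4a)\big),\\
\varphi_1\varphi_2^2\varphi_4-\varphi_3\varphi_5&=a\big(-1+9a-27a^2+31a^3-11a^4\big).
\end{align*}
On $[0.245,0.25]$ the last factor in the first line is at least $1/16-3/64$. In the second line it is at least $0.0147-0.0102$. In the third line it exceeds $0.0005$ at $a=0.245$, and its derivative is at least $9-13.5+5.58-0.69>0$.
\end{proof}

\begin{lemma}\label{numQ}
Let $\tau=1$. Then $\lambda_*<\rho(S_3)$, and $\sigma(Y_1)>2a\ge b$ on $[\lambda_0,\lambda_*]$. At $\lambda_*$ we have $\kappa^3b_2>1$ and $\sigma(Z)>c$.
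\end{lemma}
\begin{proof}
Let $\bar\lambda$ be $3.4$ for $k=3$, $3.2$ for $k=4$, and $3$ for $k\ge5$. At $\bar\lambda$ we have the following values.
\[
\begin{array}{c|c|c|c|c|c}
k&t&a&\theta&1/\kappa=t(1-b_1)&t(1-b_1)^2\\\hline
3&7/12&0.2125\ldots&<1/2&0.5109\ldots&0.447\ldots\\
4&6/11&0.1434\ldots&<1/3&0.5027\ldots&0.463\ldots\\
\ge5&1/2&\le1/8&<1/3&\in[15/32,1/2)&<1/2
\end{array}
\]
In each case $\kappa\theta<1$, so $\lambda_*<\bar\lambda$. The eigenvalue equations show that $\rho(S_3)$ is the root greater than $3$ of $(\lambda-3)(\lambda-1)^{k-1}=3$. The left side is less than $3$ at $\bar\lambda$, so $\bar\lambda<\rho(S_3)$.

The last two columns are increasing functions of $\lambda$. Hence on $[\lambda_0,\lambda_*]$,
\[
\sigma(Y_1)=\frac a{t(1-b_1)^2}>2a=2bc\ge b.
\]
Now let $\lambda=\lambda_*$. Then $\theta=1/\kappa<6/11$, so $b<6/17$. It follows that
\[
\kappa^3b_2=\kappa^2\sigma(Y_1)>\kappa^2b=\kappa c>\tfrac{11}6\cdot\tfrac{11}{17}>1.
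\]

We have $\sigma(Z)=a/(t(1-b_2)^2)$ and $c=\kappa b=a/(t(1-b_1)c)$. So it remains to prove that $(1-b_1)c>(1-b_2)^2$. From $b_2=a\kappa t=c^2t$ we get $b_1c=bb_2$, and thus
\[
(1-b_1)c-(1-b_2)^2=-b+(2-b)b_2-b_2^2.
\]
The right side increases with $b_2$ on $[0,1/2]$. Since $t>1/\kappa=\theta$, we have $b_1>a\theta=b^2$, and so $b_2>a/(1-b^2)=b/(1+b)$. The right side therefore exceeds $b(1-2b-2b^2)/(1+b)^2$, which is positive for $b<6/17$.
\end{proof}

Write $h_j=\sigma(H_j)$. Let $j_0=3$ if $\tau=0$, and $j_0=1$ if $\tau=1$. By \eqref{low} and the two lemmas, on $[\lambda_0,\lambda_*]$ we have
\begin{equation}\label{heads}
h_0\le\dots\le h_{j_0}<h_{j_0+1}<h_{j_0+2}<\dots<\kappa b,\qquad h_2\ge b.
\end{equation}
Moreover, $h_{j_0}\ge1/2$ at $\lambda_0$, and $h_1\ge b$ at $\lambda_*$.

\begin{proposition}\label{class}
Let $\lambda=\lambda_*$, and let $R$ be a rooted supertree.
\begin{enumerate}
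\item If $\sigma(R)<c$, then $R$ is a path or some $H_j^{+n}$, or else $\tau=0$ and $R$ consists of two edges through the root.
\item If $R$ is not a path, then $\sigma(R)\ge b$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a given $R$, (1) implies (2). Indeed, $2a\ge b$, $h_j\ge b$ for $j\ge1$, and $f(s)\ge b$ for $s\ge b$. We prove (1) by induction on the number of edges.

Suppose that the root lies in several edges, so that $\tau=0$. Each branch has load at least $b_1$, and at least $b_2$ unless it is a single edge. Since $b_1+b_2=c<3b_1$, $R$ consists of two edges.

Now let the root lie in one edge, from which $R_1,\dots,R_s$ hang. If $s=0$, then $R$ is a path. If $s=1$, then $\sigma(R_1)<c$ and induction applies; note that prolonging two edges through the root gives $D$. If $s\ge3$, then \eqref{low} gives $\sigma(R)\ge\kappa^2b_2=\kappa h_1\ge\kappa b=c$, which is excluded.

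Let $s=2$. If one of $R_1,R_2$ is not a path, then (2) and \eqref{low} give $\sigma(R)\ge\kappa f(b)=c$. So they are paths, of lengths $q\le r$. If $q=1$, then $R=Y_r$. Suppose that $q\ge2$. If $\tau=1$, then $\sigma(R)\ge\sigma(Z)>c$. If $\tau=0$ and $r\ge3$, then
\[
\sigma(R)\ge\frac a{(1-b_2)(1-b_3)}=\frac a{1-b_2-b_1}=\frac ab=c.
\]
This leaves only $\tau=0$ and $R=Z$.
\end{proof}

\begin{lemma}\label{split}
Let $T$ be a supertree with $m\ge2$ edges and $\rho(T)<\lambda_*$. Then $T$ is obtained by identifying the roots of two rooted supertrees, each with at least $(m-1)/4$ edges.
\end{lemma}
\begin{proof}
If $\tau=1$, all degrees are at most two, since $\rho(S_3)>\lambda_*$. Now apply Lemma \ref{crit} at $\lambda_*$. If $\tau=0$, all degrees are at most four, since $5b_1>1$. In both cases an edge has at most four non-pendent vertices. Otherwise, splitting $T$ at one of them would give total load at least $b_1+\kappa^3b_2\ge1$.

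Choose a node of the incidence tree whose removal leaves components containing at most $m/2$ edges of $T$ each. At most four components contain an edge of $T$, so one of them contains at least $(m-1)/4$. These edges form one part, and the remaining edges form the other.
\end{proof}

\section{The ordering by adjacency and signless Laplacian spectral radius}

Let $\lambda>\lambda_0$ and $s,s'<c$. Combine \eqref{mob} with the identity
\[
(c-b)(u+s'-1)=(u-b)(s'-b)-(c-u)(c-s')
\]
for $u=f^L(s)$. By Lemma \ref{crit}, if $h_i,h_l<c$ and the connecting path of $T_{i,l}$ has length $L$, then
\begin{equation}\label{sign}
\operatorname{sgn}\big(\rho(T_{i,l})-\lambda\big)=
\operatorname{sgn}\big(\theta^L(h_i-b)(h_l-b)-(c-h_i)(c-h_l)\big).
\end{equation}

For $j\ge j_0$, the function $h_j+h_{j+1}-2c$ is strictly decreasing in $\lambda$. It is positive at $\lambda_0$ and negative at $\lambda_*$. Let $\mu_j$ be its zero. By \eqref{heads},
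\[
\lambda_0<\mu_{j_0}<\mu_{j_0+1}<\dots<\lambda_*.
\]
These numbers do not depend on $m$.

\begin{theorem}\label{sep}
There is an integer $C=C(k)\ge4$ such that the following holds whenever $j_0\le j\le m/4-C$. A supertree $T$ with $m$ edges satisfies $\rho(T)\le\mu_j$ if and only if $T\cong T_{i,l}$ for some $i\le l\le j$.
\end{theorem}
\begin{proof}
\emph{Uniform estimates.} Let $b_*,c_*$ be the values of $b,c$ at $\lambda_*$. On the compact interval $I=[\mu_{j_0},\lambda_*]$ we have $\theta\le\theta_0$ for some $\theta_0<1$. We claim that there is a constant $K\ge1$ such that on $I$, for all $n\ge1$ and $j\ge j_0$,
\begin{equation}\label{est}
b-b_n\le K\theta^n,\qquad h_{j+1}-h_j\ge2\theta^j/K,\qquad\kappa b-c\le K(b-b_*).
\end{equation}
Indeed, \eqref{mob} gives
\[
b-b_n=\theta^{n-1}(b-b_1)\frac{c-b_n}{c-b_1},\qquad
b_{n+1}-b_n=(b-b_n)\frac{c-b_n}{1-b_n}.
\]
Since $c-b_n\ge c-b$, both quantities lie between two positive constant multiples of $\theta^n$ on $I$. This proves the first estimate. It also proves the second for $j\ge7$, because then $h_j=\kappa b_{j-1}$ if $\tau=0$ and $h_j=\kappa b_{j+1}$ if $\tau=1$. The finitely many smaller $j$ are covered by \eqref{heads} and compactness. For the third estimate, note that $\kappa b-c$ is smooth on $I$ and vanishes at $\lambda_*$, while $db/d\lambda<0$ on $I$.

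Choose $C\ge4$ with $\theta_0^{C-3}<K^{-3}$. From now on let $\lambda=\mu_j$, and put
\[
\eta=c-h_j=h_{j+1}-c.
\]
By \eqref{heads} and \eqref{est}, $\eta\ge\theta^j/K$ and $b-b_*\ge\eta/K\ge\theta^j/K^2$. If $n\ge(m-1)/4-2$, then $n\ge j+C-3$, so $b-b_n<\theta^j/K^2$. Hence
\begin{equation}\label{long}
b_n>b_*\quad\text{and}\quad b_n>b-\eta\qquad\text{for }n\ge(m-1)/4-2.
\end{equation}

\emph{Sufficiency.} Let $i\le l\le j$. Each head $H_i$ has at most $i+2$ edges, so $L\ge m-2j-4\ge2j+4C-4$. Therefore
\[
\theta^L(h_i-b)(h_l-b)\le\theta^L<\theta^{2j}/K^2\le\eta^2\le(c-h_i)(c-h_l).
\]
By \eqref{sign}, $\rho(T_{i,l})<\mu_j$.

\emph{Necessity.} Let $\rho(T)\le\mu_j$, and split $T$ into $R$ and $R'$ as in Lemma \ref{split}. By Lemma \ref{crit},
\begin{equation}\label{sum}
\sigma(R)+\sigma(R')\le1.
\end{equation}
Both loads exceed $b_*$. For a path this follows from \eqref{long}. For any other rooted supertree it follows from Proposition \ref{class}(2), since loads decrease strictly in $\lambda$. By \eqref{sum}, both loads are then less than $1-b_*=c_*$, and so are their values at $\lambda_*$. Each part has more than two edges, so Proposition \ref{class}(1) gives $R=H_i^{+n}$ and $R'=H_l^{+n'}$ for some $i,l,n,n'$.

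We next check that $\sigma(R)>b-\eta$. If $i\ge2$, then $\sigma(R)\ge b$ by \eqref{heads}. If $i\le1$, then $n\ge(m-1)/4-3$ and $\sigma(R)\ge f^n(b_1)=b_{n+1}$, so \eqref{long} applies. Now \eqref{sum} gives $\sigma(R')<c+\eta=h_{j+1}$.

If $l>j$, then $h_l\ge h_{j+1}>c$. Since $f(s)\ge s$ for $s\ge c$, we would have $\sigma(R')\ge h_{j+1}$, a contradiction. So $l\le j$, and by symmetry $i\le j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $C$ as in Theorem \ref{sep}, large enough for both tensors. For $i\le j\le J$, the connecting path contains more than half of the edges of $T_{i,j}$. The two heads can thus be read off from the supertree, and the $T_{i,j}$ are pairwise non-isomorphic.

Theorem \ref{sep} shows that they precede all other supertrees. It also shows that $\rho(T_{i,j})\le\mu_{j_0}$ for $j\le j_0$, and that
\[
\mu_{j-1}<\rho(T_{i,j})\le\mu_j\qquad(j_0<j\le J).
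\]
Theorem \ref{t1} gives $\rho(T_{0,0})<\rho(T_{0,1})$. It remains to prove that $\rho(T_{i,j})<\rho(T_{i+1,j})$ for $i<j$, where $j\ge4$ if $\tau=0$.

If $(H_i,H_{i+1})=(Y_q,Y_{q+1})$ for some $q$, this is Lemma \ref{shift}, with $R'$ a single edge and $R=H_j$. This finishes the proof for $\mathcal Q$.

For $\mathcal A$ the cases $i=1,2,5,6$ remain. Put $\lambda=\rho(T_{i,j})$. As $\lambda>\mu_{j-1}$, we have $h_i\le h_{j-1}<c$. If $i\ge2$, then also $h_i\ge f(2a)>b$, so prolonging $H_i$ strictly decreases its load, by \eqref{mob}. Together with Lemma \ref{numA}, this gives in the four cases, respectively,
\begin{align*}
\sigma(Y_1)&<\sigma(D),&\sigma(D^{+1})&<\sigma(Y_2),\\
\sigma(Y_4)&<\sigma(Z^{+1}),&\sigma(Z^{+2})&<\sigma(Y_5).
\end{align*}
In each inequality the two rooted supertrees have the same number of edges. Replacing the first by the second turns $T_{i,j}$ into $T_{i+1,j}$. By Lemma \ref{crit}, $\rho(T_{i+1,j})>\lambda$.
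\end{proof}

The pattern of Theorem \ref{t2} fails shortly after $j=m/4$.

\begin{proposition}\label{sharp}
There is a constant $C'=C'(k)$ such that $\rho(T_{0,j+1})<\rho(T_{j,j})$ whenever $j\ge m/4+C'$ and both supertrees exist.
\end{proposition}
\begin{proof}
Use \eqref{sign} at $\lambda_*$. Since $h_0<b\le h_{j+1}<c$, we have $\rho(T_{0,j+1})<\lambda_*$. For $j\ge7$ we have $h_j-b\ge h_7-b>0$, and $c-h_j=\kappa b-h_j=O(\theta^j)$ by \eqref{est}. The connecting path of $T_{j,j}$ has length $L\le m-2j\le2j-4C'$. For large $C'$ this gives $\theta^L(h_j-b)^2>(c-h_j)^2$, so $\rho(T_{j,j})>\lambda_*$.
\end{proof}

\section{The third smallest incidence $Q$-spectral radius}

In this section $\rho$ is the spectral radius of $\mathcal Q^*$. Put
\[
\varepsilon=\frac1{k-1},\qquad u=2^\varepsilon,\qquad\Lambda=k-2+2u.
\]
A \emph{labeling} of a supertree assigns a number $B(v,e)>0$ to each incidence $v\in e$, with $\sum_{e\ni v}B(v,e)=1$ for every $v$. The \emph{cost} of an edge is $\gamma(e)=\sum_{v\in e}B(v,e)^{-\varepsilon}$.

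\begin{lemma}\label{cost}
Every labeling of a supertree $T$ satisfies $\min_e\gamma(e)\le\rho(T)^\varepsilon\le\max_e\gamma(e)$.
\end{lemma}
\begin{proof}
As $T$ is acyclic, there are numbers $y_e>0$ with $B(v,e)=y_e/\sum_{e'\ni v}y_{e'}$. Put $x_v=(\sum_{e\ni v}y_e)^\varepsilon$. Then $\sum_{v\in e}x_v=\gamma(e)y_e^\varepsilon$, and so
\[
\frac{(\mathcal Q^*x)_v}{x_v^{k-1}}=\sum_{e\ni v}B(v,e)\gamma(e)^{k-1}.
\]
Now apply \eqref{cw}.
\end{proof}

Define $\beta_0=0$ and $\beta_{n+1}^{-\varepsilon}+(1-\beta_n)^{-\varepsilon}=2u$. If $\beta_n<1/2$, then $\beta_n<\beta_{n+1}<1/2$, by the strict convexity of $s^{-\varepsilon}$. The only fixed point is $1/2$, so $\beta_n\to1/2$. On a pendent path, we give the $n$th edge from the free end the label $1-\beta_{n-1}$ on the side of that end, and $\beta_n$ on the other side. Each such edge has cost $\Lambda$.

\begin{lemma}\label{beta}
We have $\beta_1>1/4$ and
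\[
2(1-\beta_1)^{-\varepsilon}<1+u<(1-\beta_1)^{-\varepsilon}+(1-\beta_2)^{-\varepsilon}.
\]
\end{lemma}
\begin{proof}
Put $g=((1+u)/2)^{-1/\varepsilon}$ and $\delta=(u-1)^2/\varepsilon$. By Bernoulli's inequality,
\begin{align*}
\beta_1&=\frac14\Big(1+\frac{(u-1)^2}{2u-1}\Big)^{1/\varepsilon}\ge\frac14+\frac{\delta}{4(2u-1)},\\
g^2&=\frac12\Big(1-\frac{(u-1)^2}{(1+u)^2}\Big)^{1/\varepsilon}\ge\frac12-\frac{\delta}{2(1+u)^2}.
\end{align*}
Thus $\beta_1>1/4$. Since $(1+u)^2>2(2u-1)$, we also get $\beta_1+g^2>3/4$.

The AM--GM inequality, applied to the recursion, gives $\beta_2(1-\beta_1)\ge1/4$. Hence $(1-\beta_1)(1-\beta_2)\le3/4-\beta_1<g^2$. Applying AM--GM again,
\[
(1-\beta_1)^{-\varepsilon}+(1-\beta_2)^{-\varepsilon}>2g^{-\varepsilon}=1+u.
\]

The remaining inequality is equivalent to $\beta_1+g<1$. For $k=3$ we have $\beta_1<0.3$ and $g<0.69$. The power mean of order $-\varepsilon$ of $\beta_1$ and $1$ equals $1/2$, so $\beta_1$ increases with $\varepsilon$. For $k\ge4$ this gives $\beta_1\le(2^{4/3}-1)^{-3}<0.29$, while $g\le2^{-1/2}<0.71$.
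\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In $T(Y_1,Y_1)$, label the four pendent edges as above. Use the label $1/2$ at the non-pendent vertices of the connecting path, including its ends. The two branching edges have cost $k-3+u+2(1-\beta_1)^{-\varepsilon}<\Lambda$, and all other edges have cost $\Lambda$. So $\rho(T(Y_1,Y_1))^\varepsilon\le\Lambda$.

By Lemma \ref{beta}, we can fix $N=N(k)$ such that $2\beta_1+\beta_N>1$ and
\[
k-3+(1-\beta_1)^{-\varepsilon}+(1-\beta_2)^{-\varepsilon}+(1-\beta_N)^{-\varepsilon}>\Lambda.
\]
Each of the following supertrees has $\rho^\varepsilon\ge\Lambda$.
\begin{itemize}
\item $S_4$. With labels $1/4$ at the centre, every cost is $k-1+u^2>\Lambda$.
\item $E_{1,1,N}$. Label the three paths as above, and scale down the three labels at the centre so that they sum to $1$. This only increases costs.
\item $F_{1,2,N}$. Label the three paths as above. The displayed quantity is the cost of the central edge.
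\item For $k\ge4$, an edge with paths of lengths $1,1,1,N$ attached at four of its vertices. This is a reflection of $F_{1,2,N}$.
\end{itemize}

Let $T$ have $m$ edges, with $m$ large, and suppose that $\rho(T)^\varepsilon\le\Lambda$. By Lemma \ref{pos}, $T$ contains none of these supertrees. In particular its degrees are at most three. As $m$ is large, a path of length $N+1$ therefore starts at every vertex.

The second item now excludes vertices of degree three. The last two show that an edge with more than two non-pendent vertices has exactly three, and that only a single edge hangs from each of two of them. So $T$ is $P_m$, $F_{1,1,m-3}$ or $T(Y_1,Y_1)$. Theorem \ref{t1} gives the order of these three.
\end{proof}

\end{document}
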